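\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,enumerate,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{application}{Application}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ai}{\mathfrak{a}}
\newcommand{\msc}{\mu_{\mathrm{sc}}}
\newcommand{\TW}{\mathrm{TW}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

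\title[The Largest Particle of a Repulsive System]{The Limit Laws of the Largest Particle\\ in Repulsive Particle Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ particles on the line that repel each other like $|x-y|^\beta$ at short distances and otherwise interact through an arbitrary analytic pair potential. Tracy-Widom fluctuations of the largest particle were known for $\beta=2$ and sufficiently convex external fields. We prove them for every $\beta>0$, every interaction and an open and dense set of fields, with no convexity and with any number of cuts. We then show that they can fail even when the equilibrium measure is unique, regular and supported on one interval, and we determine all limit laws of the largest particle in this situation. For $\beta=2$ they are the Tracy-Widom law and the densities $e^{-s^{2k}}$, $k\geq2$. For $\beta\ne2$ they are the Tracy-Widom law, its convolutions with Gaussians, the densities $e^{-s^{2k}+\tau s^k}$, and the symmetric Bernoulli law. Each of these occurs, and the limit is Tracy-Widom if and only if the Hessian of the energy is nondegenerate. The gaps between the largest particles, in contrast, follow the Airy$_\beta$ process whenever the equilibrium measures are regular.
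\end{abstract}

\maketitle

\section{Introduction}

The Tracy-Widom laws were discovered for the largest eigenvalue of Gaussian matrices \cite{TW} and have since been found in many point processes whose points repel each other. One would like to know whether the repulsion alone is responsible for them. G\"otze and Venker \cite{GV} introduced a class of ensembles in which this question becomes precise. For $\beta>0$, an external field $Q$ and an even function $h$, the \emph{repulsive particle system} is the probability density on $\R^N$ given by
\begin{align}\label{model}
\frac1{Z_N}\prod_{i<j}|x_i-x_j|^\beta\,
\exp\Big(-\frac\beta2\sum_{i<j}h(x_i-x_j)-\frac{\beta N}2\sum_{j}Q(x_j)\Big).
\end{align}
Its pair interaction $|t|^\beta e^{-\beta h(t)/2}$ has nothing in common with that of eigenvalues except the order of its zero at $t=0$. We write $x_{\max}=x_{(1)}\geq x_{(2)}\geq\dots$ for the ordered particles.

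For $h=0$ one obtains the $\beta$-ensembles. In the Gaussian case $Q(x)=2x^2$, Ram\'irez, Rider and Vir\'ag \cite{RRV} proved for every $p$ that
\begin{align}\label{RRV}
\big(2N^{2/3}(x_{(i)}-1)\big)_{i\leq p}\ \Longrightarrow\ (\ai_i)_{i\leq p},
\end{align}
where $\ai_1>\ai_2>\dots$ is the Airy$_\beta$ point process and $\Rightarrow$ denotes convergence in law. The law of $\ai_1$ is the Tracy-Widom law $\TW_\beta$. This limit persists for general regular fields, see \cite{DG} for the classical values of $\beta$ and \cite{BEY,KRV,BFG,Bek} for the others.

Less is known for $h\ne0$, where no determinantal or tridiagonal structure is available. The global behavior was first studied in \cite{BPS}. Bulk universality was proved in \cite{GV} for $\beta=2$ and in \cite{Ven} for general $\beta$. Kriecherbauer, Schubert, Sch\"uler and Venker \cite{KSSV} proposed local universality for \eqref{model} as a test of the origin and the range of random matrix statistics, and they derived the uniform asymptotics of the Christoffel-Darboux kernel that are needed at the edge. On this basis Kriecherbauer and Venker \cite{KV} obtained the Tracy-Widom limit for $\beta=2$, for a class of Schwartz functions $h$ and for even $Q$. These local results all assume that $\inf Q''$ exceeds a constant depending on $h$. Borot, Guionnet and Kozlowski \cite{BGK} expanded the partition function and studied linear statistics for more general fields. They assume that the energy has a unique minimizer, at which it is locally strictly convex.

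These assumptions exclude a phenomenon that does not exist for $h=0$: the energy of \eqref{model} need not be convex, and the system can undergo phase transitions of mean field type. The purpose of this paper is to find out what remains of edge universality without convexity. There are three answers.\smallskip\\
$\bullet$ Seen from a suitable random point, the largest particles form an Airy$_\beta$ process as soon as the equilibrium measures are regular (Theorem \ref{thm_edge}).\\
$\bullet$ For every $h$ and an open and dense set of fields $Q$ this point can be taken deterministic, so that $x_{\max}$ has Tracy-Widom fluctuations (Theorem \ref{thm_generic}).\\
$\bullet$ For the remaining fields the Tracy-Widom law can fail. For a unique regular equilibrium measure on one interval we give a necessary and sufficient condition for this, and the exact list of the laws that replace it (Theorem \ref{thm_critical} and Corollary \ref{cor_types}).\smallskip

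Throughout the paper we make the following general assumption.\medskip

\noindent\textbf{(GA)}\quad $Q,h:\R\to\R$ are real analytic, $h$ is even, $Q(x)\to\infty$ as $|x|\to\infty$, and
\[
|h(x-y)|+\log(1+|x-y|)=o\big(Q(x)+Q(y)\big)\quad\text{as }|x|+|y|\to\infty .
\]

We write $\nu(\varphi)=\int\varphi\dd\nu$. For probability measures $\nu$ and for signed measures $u$ of total mass zero put
\begin{align*}
E(\nu)&:=\iint\Big(\log\frac1{|x-y|}+\frac12h(x-y)\Big)\dd\nu(x)\dd\nu(y)+\nu(Q),\\
H(u)&:=\iint\Big(\log\frac1{|x-y|}+\frac12h(x-y)\Big)\dd u(x)\dd u(y).
\end{align*}
The empirical measure $L_N:=N^{-1}\sum_j\delta_{x_j}$ concentrates near the minimizers of $E$, which we also call equilibrium measures. Each minimizer $\mu$ satisfies the Euler-Lagrange conditions for the field $V_\mu:=Q+h*\mu$. That is, for some constant $c_\mu$,
\begin{align}\label{EL}
\eta_\mu(x):=V_\mu(x)-2\int\log|x-y|\dd\mu(y)-c_\mu\geq0,\quad\text{with equality on }\operatorname{supp}\mu .
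\end{align}

\begin{definition}\label{def_stable}
A minimizer $\mu$ with support $S=\bigcup_{j=1}^\ell[a_j,b_j]$, $a_1<b_1<\dots<b_\ell$, is \emph{regular} if $\eta_\mu>0$ on $\R\setminus S$ and its density has the form
\[
\rho(x)=\frac1{2\pi}|M(x)q(x)|,\qquad q(z):=\prod_{j=1}^\ell\sqrt{(z-a_j)(z-b_j)},
\]
with $M$ analytic and without zeros on $S$. Here $q$ is holomorphic off $S$ and $q(z)\sim z^\ell$ at infinity. We set $b_\mu:=b_\ell$ and define $\gamma_\mu>0$ by $\rho(x)\sim\pi^{-1}\gamma_\mu^{3/2}\sqrt{b_\mu-x}$ as $x\uparrow b_\mu$.

Let $\mathcal T_\mu$ be the space of signed measures $p(x)|q(x)|^{-1}\dd x$ on $S$ of total mass zero, with $p$ real analytic on $S$. A \emph{soft mode} of $\mu$ is a nonzero $u\in\mathcal T_\mu$ with $H(u)=0$. The pair $(Q,h)$ is \emph{stable} if $E$ has exactly one minimizer, and this minimizer is regular and has no soft mode.
\end{definition}

Regularity is the usual hypothesis in edge universality, and it cannot be dropped even for $h=0$. Soft modes, on the other hand, cannot occur for $h=0$.

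\begin{theorem}\label{thm_edge}
Assume \textbf{(GA)} and let $\beta>0$, $p\geq1$.
\begin{enumerate}[(a)]
\item Suppose that all minimizers of $E$ are regular. On an extension of the probability space there are random variables $b_N$ and $\gamma_N>0$ such that the conditional law of
\[
\big(\gamma_NN^{2/3}(x_{(i)}-b_N)\big)_{i\leq p}\quad\text{given }(b_N,\gamma_N)
\]
converges weakly, in probability, to the law of $(\ai_i)_{i\leq p}$. The distance from $(b_N,\gamma_N)$ to $\{(b_\mu,\gamma_\mu):\mu\text{ minimizes }E\}$ tends to zero in probability.
\item If $(Q,h)$ is stable with minimizer $\mu$, then $\big(\gamma_\mu N^{2/3}(x_{(i)}-b_\mu)\big)_{i\leq p}\Rightarrow(\ai_i)_{i\leq p}$.
\end{enumerate}
\end{theorem}

By (a), ratios of gaps at the edge are universal. If the minimizer is unique, the gaps $\gamma_\mu N^{2/3}(x_{(i)}-x_{(i+1)})$ themselves converge to $\ai_i-\ai_{i+1}$, whether or not there is a soft mode.

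Our second result says that (b) is the typical situation. We write $Q_n\to Q$ if the convergence is locally uniform on some complex neighborhood of $\R$ and $\sup_\R|Q_n-Q|/(1+|Q|)\to0$.

\begin{theorem}\label{thm_generic}
Let $(Q,h)$ satisfy \textbf{(GA)}.
\begin{enumerate}[(a)]
\item If $(Q,h)$ is stable and $Q_n\to Q$, then $(Q_n,h)$ is stable for all large $n$.
\item There is a sequence $Q_n\to Q$ such that every $(Q_n,h)$ is stable.
\end{enumerate}
Hence, for every $h$, Tracy-Widom universality holds on an open and dense set of fields that does not depend on $\beta$.
\end{theorem}

We turn to the failure of the Tracy-Widom law. Along a soft mode the energy is so flat that the entropy
\[
\Ent(\mu):=-\int\rho\log\rho\dd x
\]
competes with it, although the entropy enters the partition function only at order $N$.

\begin{theorem}\label{thm_critical}
Assume \textbf{(GA)}. Suppose that $E$ has a unique minimizer $\mu$, and that $\mu$ is regular, is supported on one interval $[a,b]$ and has a soft mode $u$.
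\begin{enumerate}[(a)]
\item The soft mode is unique up to a factor. Fix a real analytic function $f$ with $f^2=o(Q)$ at infinity, $\mu(f)=0$ and $u(f)\ne0$. For small $\theta$, the functional $E(\nu)+(\nu(f)-\theta)^2$ has a unique minimizer. These minimizers can be parametrized as $\mu_t$, where $b+t$ is the right endpoint of the support. Let $E(\mu)+F(t)$ be the corresponding minimal value. Then there are convergent expansions
\[
\frac\beta2F(t)=At^{2k}+\dots,\qquad
\Big(1-\frac\beta2\Big)\big(\Ent(\mu_t)-\Ent(\mu)\big)=\sum_{j\geq1}B_jt^j,
\]
with $A>0$ and an integer $k\geq2$.
\item Let $m:=\inf\{j:B_j\ne0\}$, so that $m=\infty$ if $\beta=2$.
\begin{enumerate}[(i)]
\item If $m\geq k$, then $N^{1/k}(x_{\max}-b)$ converges in law to the density proportional to $\exp(-As^{2k}+B_ks^k)$.
\item If $m<k$, $m$ is even and $B_m<0$, then $N^{1/m}(x_{\max}-b)$ converges in law to the density proportional to $\exp(B_ms^m)$.
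\end{enumerate}
In the remaining cases let $Z$ be a standard Gaussian variable independent of $\ai_1$, and put
\[
s_*:=\Big(\frac{m|B_m|}{2kA}\Big)^{\frac1{2k-m}},\qquad
v:=\frac1{2k(2k-m)As_*^{2k-2}},\qquad
\alpha:=\frac{k-m+1}{2k-m}.
\]
Below, $b_N^*$ denotes a deterministic sequence with $|b_N^*-b|\sim s_*N^{-1/(2k-m)}$.
\begin{enumerate}[(i)]
\setcounter{enumii}{2}
\item If $(k,m)=(2,1)$, then $N^{2/3}(x_{\max}-b_N^*)\Rightarrow\gamma_\mu^{-1}\ai_1+\sqrt v\,Z$.
\item Otherwise $\alpha<2/3$. Then either $N^\alpha(x_{\max}-b_N^*)\Rightarrow\sqrt v\,Z$, or $m$ is even and $N^{1/(2k-m)}(x_{\max}-b)$ converges in law to $\frac12(\delta_{s_*}+\delta_{-s_*})$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Together with the examples constructed in the Appendix, this gives an extremal types theorem for repulsive particles.

\begin{corollary}\label{cor_types}
Fix $\beta>0$ and consider all pairs $(Q,h)$ satisfying \textbf{(GA)} whose minimizer is unique, regular and supported on one interval. For each of them, an affine rescaling of $x_{\max}$ has a nondegenerate limit law. This law is of type $\TW_\beta$ if and only if there is no soft mode. Up to increasing affine maps, the laws that occur are exactly the following.
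\begin{enumerate}[(a)]
\item For $\beta=2$: the law $\TW_2$ and the densities proportional to $e^{-s^{2k}}$ with $k\geq2$.
\item For $\beta\neq2$: the laws of $\ai_1+\sigma Z$ with $\sigma\geq0$, the densities proportional to $e^{-s^{2k}+\tau s^k}$ with $k\geq1$ and $\tau\in\R$, and the law $\frac12(\delta_1+\delta_{-1})$.
\end{enumerate}
\end{corollary}

The simplest example is a unitarily invariant matrix model.

\begin{application}\label{appl}
Let $X$ be an $N\times N$ Hermitian matrix with density proportional to
\[
\exp\Big(-\frac43N\tr X^4+c\,(\tr X)^2\Big).
\]
For all $c\leq2$ the limiting spectral density is $\frac4{3\pi}(1+2x^2)\sqrt{1-x^2}$, and the gaps between the largest eigenvalues are those of the Airy process on the scale $N^{-2/3}$. For $c<2$ the largest eigenvalue $\lambda_{\max}$ has Tracy-Widom fluctuations. For $c=2$, however, $N^{1/2}(\lambda_{\max}-1)$ converges in law to the density proportional to $e^{-8s^4/3}$.
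\end{application}

\begin{remark}
Singular minimizers are not treated in this paper. For several minimizers, or for a soft mode on several intervals, Theorem \ref{thm_edge} (a) applies but we do not classify the laws of $b_N$. The list in Corollary \ref{cor_types} is short because $E$ is quadratic. This forces a soft mode on one interval to move both endpoints, which leaves room for only one such mode (Lemma \ref{lem_soft}).
\end{remark}

Several ingredients of the proofs come from earlier work. We write \eqref{model} as a finite-dimensional mixture of stable systems. This is in the spirit of the stochastic linearization of \cite{GV} and of the convexification by squares of linear statistics in \cite{BEYnc}. It is also the device by which Ellis and Newman \cite{EN} obtained the laws $e^{-s^{2k}}$ for the magnetization of Curie-Weiss models, and it is familiar from the physics of double-trace matrix models \cite{KH}. We invert the linearized loop equation by Fredholm theory, as in \cite{BGK}. Stable systems are compared with independent Gaussian ensembles by Shcherbina's change of variables and decoupling of the cuts \cite{Sh1,Sh2}, see also \cite{BFG,Bek}. We carry out this comparison using only tightness, which follows from one integration by parts. No exponential moments are needed, and the result is uniform in the interaction.

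The paper is organized as follows. Section \ref{sec2} describes how equilibrium measures depend on the data. In Section \ref{sec3} we analyze stable systems, uniformly under perturbations. Theorems \ref{thm_edge}, \ref{thm_generic} and \ref{thm_critical} are proved in Section \ref{sec4}. The Appendix contains the examples for Corollary \ref{cor_types} and the proof of Application \ref{appl}.

\section{The equilibrium measures and their Stieltjes transforms}\label{sec2}

We need a slightly larger class of interactions. Let $f:\R\to\R^d$, $d\geq0$, be real analytic with $|f|^2=o(Q)$ at infinity, let $\theta\in\R^d$, and put
\begin{align}\label{def_W}
W(x,y):=\tfrac12\big(h(x-y)+Q(x)+Q(y)\big)+(f(x)-\theta)\cdot(f(y)-\theta).
\end{align}
Let $P_{N,W}$ be the probability measure with density
\[
Z_{N,W}^{-1}\prod_{i<j}|x_i-x_j|^\beta\exp\Big(-\frac\beta2\sum_{i,j}W(x_i,x_j)\Big).
\]
For $d=0$ this is \eqref{model}. The energy, its quadratic part and the effective field are now
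\[
E_W(\nu)=E(\nu)+|\nu(f)-\theta|^2,\quad H_W(u)=H(u)+|u(f)|^2,\quad V_\nu(x)=2\nu\big(W(x,\cdot)\big).
\]
With these replacements \eqref{EL} and Definition \ref{def_stable} apply to $W$. We write $W_n\to W$ if $Q_n\to Q$ and $\theta_n\to\theta$, with $h$ and $f$ fixed. Since $E_W$ is quadratic, every $\mu$ that satisfies \eqref{EL} also satisfies
\begin{align}\label{quadratic}
E_W(\nu)-E_W(\mu)=\nu(\eta_\mu)+H_W(\nu-\mu).
\end{align}

We use two standard facts. First, if $W_N\to W$, then \textbf{(GA)} gives $W_N(x,y)-\log|x-y|\geq\frac14(Q(x)+Q(y))-C$ for large $N$. The usual large deviation argument (\cite[Section 2.6.1]{AGZ}, cf.~\cite[Theorem 2.1]{BGK}) therefore applies. The minimizers of $E_W$ form a nonempty weakly compact set, and with $P_{N,W_N}$-probability tending to one, $L_N$ lies in any given neighborhood of this set and satisfies $L_N(|Q|)\leq C$.

Second, a minimizer $\mu$ is the classical equilibrium measure of the field $V=V_\mu$, which grows faster than any multiple of $\log|x|$. Thus $\mu$ has compact support and $V$ is real analytic. Write $\varphi[x,y]:=(\varphi(x)-\varphi(y))/(x-y)$ and $g_\mu(z):=\int(z-x)^{-1}\dd\mu(x)$. By \cite{DKM},
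\begin{align}\label{DKM}
(V'-2g_\mu)^2=R:=V'^2-4\int V'[\,\cdot\,,y]\dd\mu(y),\qquad\rho=\frac1{2\pi}\sqrt{\max(-R,0)} .
\end{align}
In particular $\rho$ is bounded, and the support consists of finitely many intervals on which $\rho$ has finitely many zeros. Off the support we have $\eta_\mu'^2=R$, so $\eta_\mu$ has only finitely many zeros there.

\begin{lemma}\label{lem_local}
Let $\mu$ be the only minimizer of $E_W$, let $W_n\to W$, and let $I\subset\R$ be a neighborhood of $\{\eta_\mu=0\}$.
\begin{enumerate}[(a)]
\item Any minimizers $\mu_n$ of $E_{W_n}$ converge weakly to $\mu$, and $\eta_{\mu_n}>0$ outside $I$ for large $n$.
\item With $P_{N,W_N}$-probability tending to one, all particles lie in $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a positive measure $\nu$ of mass at most one put
\[
U_n^\nu(x):=Q_n(x)+2f(x)\cdot(\nu(f)-\theta_n)+\int\big(h(x-y)-2\log|x-y|\big)\dd\nu(y).
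\]
The corresponding function for $W$ and $\mu$ equals $\eta_\mu+c$ with a constant $c$. Suppose that $\nu_n\to\mu$ weakly and $\sup_n\nu_n(|Q|)<\infty$. Then
\begin{align}\label{semicont}
\mu(U_n^{\nu_n})\to c,\qquad\liminf_{n\to\infty}\ \inf_{x\notin I}U_n^{\nu_n}(x)>c .
\end{align}
Indeed, continuous functions that are $o(Q)$ are uniformly integrable for the $\nu_n$. The first claim follows from Fubini's theorem and the continuity of the logarithmic potential of $\mu$. The second follows from the lower semicontinuity of $-\log|x-y|$ and the bound $U_n^{\nu_n}\geq Q/2-C$.

(a) The numbers $\mu_n(|Q|)$ are bounded, and $E_{W_n}-E_W\to0$ uniformly on measures with such a bound. Since $E_W$ is lower semicontinuous, $\mu_n\to\mu$. Now $\eta_{\mu_n}=U_n^{\mu_n}-\min U_n^{\mu_n}\geq U_n^{\mu_n}-\mu(U_n^{\mu_n})$, and \eqref{semicont} applies.

(b) Given $\nu=N^{-1}\sum_{j\geq2}\delta_{x_j}$, the particle $x_1$ has a density proportional to $\exp(-\frac\beta2(NU_N^\nu+|f|^2))$. By Jensen's inequality with respect to $\mu$, the integral of this function is at least $C^{-1}\exp(-\frac\beta2N\mu(U_N^\nu))$. Hence, by \eqref{semicont} and $U_N^\nu\geq Q/2-C$, the conditional probability of $x_1\notin I$ is exponentially small, uniformly for $\nu$ in a small neighborhood of $\mu$ with $\nu(|Q|)\leq C$. A union bound over the particles completes the proof.
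\end{proof}

The bound $U^\nu\geq Q/2-C$ also provides a number $\Lambda$ such that $\{\eta_\mu=0\}\subset(-\Lambda,\Lambda)$ for all minimizers of all fields $\widetilde Q$ with $|\widetilde Q-Q|\leq1$. Let $\mathcal H$ be the space of real distributions in the Sobolev space $H^{-1/2}(\R)$ with total mass zero and support in $[-\Lambda,\Lambda]$. On $\mathcal H$ the logarithmic energy $\Sigma(u)=\int_0^\infty|\hat u(\xi)|^2\xi^{-1}\dd\xi$ is the square of an equivalent norm.

\begin{lemma}\label{lem_convex}
The form $H-\Sigma$ is weakly continuous on bounded subsets of $\mathcal H$. There is a vector $f$ of trigonometric functions such that $H(u)+|u(f)|^2\geq\frac12\Sigma(u)$ for all $u\in\mathcal H$.
\end{lemma}

\begin{proof}
Extend $h$ from $[-2\Lambda,2\Lambda]$ to a smooth, even and periodic function $\sum_jh_j\cos(\xi_jt)$. Then $H(u)-\Sigma(u)=\frac12\sum_jh_j|\hat u(\xi_j)|^2$. The $h_j$ decay rapidly and $|\hat u(\xi)|^2\leq C(1+|\xi|)\Sigma(u)$. Both claims follow, with $f$ consisting of sufficiently many of the functions $|h_j|^{1/2}\cos\xi_jx$ and $|h_j|^{1/2}\sin\xi_jx$.
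\end{proof}

From now on let $\mu$ be a regular minimizer of $E_W$, and let $V=V_\mu$. The form $H_W$ is continuous on $L^{3/2}(S)$. By \eqref{quadratic} it is nonnegative on bounded densities of mass zero with compact support in the interior of $S$. Hence $H_W\geq0$ on $\mathcal T_\mu$. It follows that the soft modes, together with $0$, form a vector space, and that $u\in\mathcal T_\mu$ belongs to it if and only if its potential
\begin{align}\label{potential}
V_u(x)-2\int\log|x-y|\dd u(y)
\end{align}
is constant on $S$.

By \eqref{DKM} we may choose the signs of $M$ so that $V'-2g_\mu=Mq$ near $S$. Let $\Omega$ be a complex neighborhood of $S$ so small that $W$ is bounded and holomorphic on $\Omega^2$ and $M$ is holomorphic without zeros on $\Omega$. Let $\Gamma=\Gamma_1\cup\dots\cup\Gamma_\ell$ consist of ellipses with foci $a_j,b_j$ whose closed interiors are disjoint and lie in $\Omega$. Let $\B$ be the real Banach space of functions $g$ that are holomorphic outside $\Gamma$, continuous up to $\Gamma$, vanish at infinity and satisfy $g(\bar z)=\overline{g(z)}$, with the supremum norm. We identify $g=g_u\in\B$ with the functional
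\[
u(\varphi):=\frac1{2\pi i}\oint_\Gamma\varphi\,g_u\dd z .
\]
In this way a real measure on the part of $\R$ inside $\Gamma$ is identified with its Stieltjes transform. Let $\e(u)\in\R^\ell$ be the vector of the masses $\frac1{2\pi i}\oint_{\Gamma_j}g_u\dd z$. For $\varphi$ holomorphic on $\Omega$ and $z\in\Omega$ outside $\Gamma$ we have
\begin{align}\label{projection}
u\Big(\frac{\varphi}{z-\cdot}\Big)=\varphi(z)g_u(z)-u(\varphi[z,\cdot\,]),
\end{align}
and the last term is holomorphic on all of $\Omega$. Consequently
\[
\Lo_W(u)(z):=g_u(z)^2-u\Big(\frac{V_u'}{z-\cdot}\Big)
\]
is a continuous polynomial map of $(W,u)$ with values in $\B$. Here $W$ may range over the Banach space of bounded, holomorphic, real and symmetric kernels on $\Omega^2$. By \eqref{DKM}, every minimizer of $E_W$ with support inside $\Gamma$ solves the loop equation $\Lo_W=0$. Let $\D$ be the derivative of $\Lo_W$ at $\mu$.

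\begin{lemma}\label{lem_linear}
\begin{enumerate}[(a)]
\item Let $u\in\B$ have total mass zero. Then $\D u=0$ if and only if $u\in\mathcal T_\mu$ and \eqref{potential} is constant on each interval $[a_j,b_j]$.
\item If $\mu$ has no soft mode, then $(\D,\e):\B\to\B\times\R^\ell$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\D u=\D_0u-\mu(V_u'/(z-\cdot))$ with $\D_0u:=2g_\mu g_u-u(V'/(z-\cdot))$. Write $\equiv$ for equality on $\Gamma$ up to a function that is holomorphic inside $\Gamma$ and continuous up to $\Gamma$. By Liouville's theorem, an element of $\B$ that is $\equiv0$ vanishes. From \eqref{projection} we get
\[
\D_0u\equiv-Mq\,g_u,\qquad\D u\equiv-Mq\,(g_u-V_u'/2).
\]

(a) Thus $\D u=0$ if and only if $g_u$ extends to $\C\setminus S$ as $V_u'/2+\varphi/q$, with $\varphi$ holomorphic inside $\Gamma$. This says that $u\in\mathcal T_\mu$ and that the two boundary values of $g_u$ on $S$ add up to $V_u'$. The latter means that the derivative of \eqref{potential} vanishes in the interior of $S$.

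(b) For $w\in\B$, the solutions of $\D_0u=g_w$ are given by $g_u=-(g_{w/M}+P)/q$. Here $w/M$ is the functional $\varphi\mapsto w(\varphi/M)$, and $P$ is any real polynomial of degree less than $\ell$. If all masses of $P/q$ vanish, then $P$ has a zero in each of the $\ell$ intervals, so $P=0$. Hence $(\D_0,\e)$ is bijective. The operator $\D-\D_0$ is compact by Montel's theorem, so $(\D,\e)$ is Fredholm of index zero. If $\D u=0$ and $\e(u)=0$, then (a) gives $u\in\mathcal T_\mu$ and $H_W(u)=0$. Hence $u=0$.
\end{proof}

Let $\msc$ be the semicircle law $\frac2\pi\sqrt{1-y^2}\dd y$. It is the minimizer for $h=0$ and $Q(y)=2y^2$, and we denote its energy by $E_{\mathrm{sc}}$. Vectors $\e$ of masses will always satisfy $\sum_j\e_j=1$.

\begin{lemma}\label{lem_family}
Let $\mu$ be a regular minimizer of $E_W$ without soft mode. For $(\widetilde W,\e)$ near $(W,\e(\mu))$ there is a real analytic family $\mu_{\widetilde W,\e}\in\B$ through $\mu$ of solutions of $\Lo_{\widetilde W}=0$ with masses $\e$. It has the following properties.
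\begin{enumerate}[(a)]
\item For all $u$ in a fixed neighborhood of $\mu$ in $\B$ with $\e(u)=\e$,
\begin{align}\label{inverse}
\|u-\mu_{\widetilde W,\e}\|\leq C\|\Lo_{\widetilde W}(u)\| .
\end{align}
\item $\mu_{\widetilde W,\e}$ is a probability measure with a density of the form in Definition \ref{def_stable}. Its endpoints and its function $M$ depend analytically on $(\widetilde W,\e)$, and $M$ has no zeros inside or on $\Gamma$. Its potential \eqref{potential}, formed with $\widetilde W$, is constant on each interval of the support.
\item The increasing map $T_j$ that transports $\e_j\msc$ to the part of $\mu_{\widetilde W,\e}$ on the $j$-th interval extends to a bounded conformal map on a fixed complex neighborhood of $[-1,1]$. It depends analytically on $(\widetilde W,\e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The existence of the family and (a) follow from Lemma \ref{lem_linear} (b) and the inverse function theorem with parameters.

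(b) Let $u=\mu_{\widetilde W,\e}$. By \eqref{projection}, the loop equation says that $(V_u'-2g_u)^2$ agrees on $\Gamma$ with the function $R(z):=V_u'(z)^2-4u(V_u'[z,\cdot\,])$, which is holomorphic on $\Omega$. At the base point $R=M^2q^2$. By Rouch\'e's theorem and symmetry, $R$ keeps exactly two zeros inside each $\Gamma_j$. They are real and simple, and hence analytic in the parameters. So $R=M^2q^2$ with new $M$ and $q$, and $g_u=(V_u'-Mq)/2$ extends to the complement of the new intervals. Its jump gives the density. The sum of its boundary values is $V_u'$, which gives the last claim.

(c) The map $T_j$ is defined by equating two distribution functions. In the interior both are analytic with positive derivative. Near an endpoint both, measured from that endpoint, equal the distance to it to the power $3/2$ times a positive analytic function. Their powers $2/3$ are therefore analytic with nonzero derivative. The analytic implicit function theorem now gives the claim.
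\end{proof}

By (a), the family does not change near the base point if $\Gamma$ is replaced by thinner ellipses. By (b), the densities along an analytic curve $t\mapsto\nu_t$ in the family are differentiable in $L^{3/2}(\R)$, with derivative $\dot\nu_0\in\mathcal T_{\nu_0}$. Suppose that $\nu_0$ is a regular minimizer for some kernel $W'$ of the form \eqref{def_W}. Then $\eta_{\nu_0}$ vanishes to order $3/2$ at the endpoints, so $\nu_t(\eta_{\nu_0})=\O(|t|^3)$, and \eqref{quadratic} yields
\begin{align}\label{second}
E_{W'}(\nu_t)-E_{W'}(\nu_0)=t^2H_{W'}(\dot\nu_0)+o(t^2).
\end{align}

We regard $T=(T_1,\dots,T_\ell)$ as one map on the disjoint union of $\ell$ copies of a neighborhood of $[-1,1]$. Let $\omega_\e$ be the measure that equals $\e_j\msc$ on the $j$-th copy, and define
\begin{align}\label{def_K}
K(y,y'):=\widetilde W(Ty,Ty')-\begin{cases}\log T[y,y']+y^2+y'^2,&y,y'\text{ in the same copy},\\ \log|Ty-Ty'|,&\text{otherwise.}\end{cases}
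\end{align}
This kernel extends holomorphically to a fixed complex neighborhood and is analytic in $(\widetilde W,\e)$. We have
\begin{align}\label{K_energy}
E_{\widetilde W}(\mu_{\widetilde W,\e})=\iint K\dd\omega_\e\dd\omega_\e+E_{\mathrm{sc}}\sum_j\e_j^2 .
\end{align}
Lemma \ref{lem_family} (b) and the Euler-Lagrange equation of $\msc$ show that
\begin{align}\label{K_const}
y\mapsto\int K(y,y')\dd\omega_\e(y')\quad\text{is constant on each copy.}
\end{align}
At first this holds on $[-1,1]$, and then on the whole neighborhood by analyticity.

\begin{corollary}\label{cor_stable}
Let $W$ be stable with minimizer $\mu$ and let $W_n\to W$. For large $n$ the kernel $W_n$ is stable. Its minimizer is $\mu_{W_n,\e_n^*}$ with $\e_n^*\to\e(\mu)$, and for $\e$ in a fixed neighborhood of $\e(\mu)$,
\begin{align}\label{filling}
C^{-1}|\e-\e_n^*|^2\leq E_{W_n}(\mu_{W_n,\e})-\min E_{W_n}\leq C|\e-\e_n^*|^2 .
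\end{align}
\end{corollary}

\begin{proof}
By \eqref{K_energy}, the function $e(\widetilde W,\e):=E_{\widetilde W}(\mu_{\widetilde W,\e})$ is analytic. By \eqref{second}, its second derivative in a direction $\delta\ne0$ of $\e$ equals $2H_W(\partial_\delta\mu_{W,\e})$ at the base point. This is positive, because $\partial_\delta\mu_{W,\e}$ has masses $\delta$ and there is no soft mode. So $e$ is uniformly convex in $\e$ near the base point.

By Lemma \ref{lem_local} (a), minimizers $\mu_n$ of $E_{W_n}$ converge to $\mu$ in $\B$. They solve the loop equation, so $\mu_n=\mu_{W_n,\e(\mu_n)}$ by \eqref{inverse}. The vector $\e_n^*=\e(\mu_n)$ must minimize $e(W_n,\cdot)$. This proves uniqueness and \eqref{filling}. Inside $\Gamma$ and off the support, $\eta_{\mu_n}'=Mq$ has no zeros. Together with Lemma \ref{lem_local} (a) this shows that $\mu_n$ is regular.

Let $\D_n$ be the derivative of $\Lo_{W_n}$ at $\mu_n$. Then $(\D_n,\e)$ is injective for large $n$. Suppose that $u\in\mathcal T_{\mu_n}$ satisfies $H_{W_n}(u)=0$, and let $\delta=\e(u)$. Both $u$ and $\partial_\delta\mu_{W_n,\e}$ lie in the kernel of $\D_n$, so they coincide. By \eqref{second} and the uniform convexity of $e$ we get $\delta=0$, and hence $u=0$.
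\end{proof}

\section{Comparison with the Gaussian ensembles}\label{sec3}

In this section $W$ is stable with minimizer $\mu$, and $W_N\to W$ is an arbitrary sequence. We denote the minimizer of $E_{W_N}$ by $\mu_N$. No rate of convergence is assumed, and this is the uniformity that we need later. We first show that the empirical measure follows the family of Lemma \ref{lem_family} up to an error of order $1/N$.

\begin{lemma}\label{lem_tight}
For all sufficiently thin $\Gamma$, the variables $N\|L_N-\mu_{W_N,\e(L_N)}\|$ are defined with $P_{N,W_N}$-probability tending to one, and they are bounded in probability.
\end{lemma}

\begin{proof}
Choose ellipses $\Gamma'$ inside $\Gamma$ and compact real neighborhoods $I,I'$ of $S$ inside $\Gamma'$, with $I$ in the interior of $I'$. Let $\chi$ be smooth, equal to one near $I$ and supported in the interior of $I'$. By Lemma \ref{lem_local} (b) we may condition on the event that all particles lie in $I'$. Let $P$ be the resulting density. For $z\in\Gamma'$ put
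\[
\psi(x):=\frac{\chi(x)}{z-x},\qquad Y:=P^{-1}\sum_i\partial_i\big(\psi(x_i)P\big).
\]
Explicitly,
\[
Y=\frac\beta2\sum_{i,j}\psi[x_i,x_j]-\frac{\beta N}2\sum_i\psi(x_i)V_{L_N}'(x_i)+\Big(1-\frac\beta2\Big)\sum_i\psi'(x_i).
\]
This is a smooth function whose partial derivatives are $\O(N)$. We integrate by parts. There are no boundary terms, since $\psi$ vanishes near $\partial I'$ and $P$ vanishes when two particles meet. Thus
\[
\E|Y|^2=-\E\sum_i\psi(x_i)\,\partial_i\overline Y=\O(N^2),
\]
uniformly in $z\in\Gamma'$. On the event $\A$ that all particles lie in $I$ we have $Y=\frac\beta2N^2\Lo_{W_N}(L_N)(z)+\O(N)$. Cauchy's formula for the exterior of $\Gamma'$ therefore gives
\[
\E\big[\mathbf 1_\A\|\Lo_{W_N}(L_N)\|^2\big]=\O(N^{-2}).
\]
The probability of $\A$ tends to one, and $L_N\to\mu$ in $\B$ in probability. The claim follows from \eqref{inverse}.
\end{proof}

Let $G_n$ be the Gaussian ensemble, with density $(Z_n^G)^{-1}\prod_{i<j}|y_i-y_j|^\beta e^{-\beta n\sum y_i^2}$. Mehta's integral and Stirling's formula give, with a constant $c_\beta$,
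\begin{align}\label{Mehta}
\log\frac{Z_n^G}{n!}=-\frac\beta2E_{\mathrm{sc}}n^2+\Big(\frac\beta2-1\Big)n\log n+c_\beta n+\O(\log n).
\end{align}
By Johansson's theorem \cite{Joh}, the variables $\sum_iy_i^j-n\msc(y^j)$, $j\geq1$, converge jointly in law under $G_n$.

\begin{lemma}\label{lem_indep}
Under $G_n$, any finite number of these variables and the vector $(2n^{2/3}(y_{(i)}-1))_{i\leq p}$ converge jointly in law, and the two limits are independent.
\end{lemma}

\begin{proof}
By \cite{DE}, the $y_i$ are the eigenvalues of a symmetric tridiagonal matrix $J$ with independent entries, where $2\sqrt{\beta n}\,J_{ii}$ has law $\mathcal N(0,2)$ and $2\sqrt{\beta n}\,J_{i,i+1}$ has law $\chi_{\beta(n-i)}$. Let $n_0=\lceil n^{3/4}\rceil$, and let $J'$ be the block of $J$ with indices greater than $n_0$. With probability tending to one, all diagonal entries are within $n^{-1/2}\log n$ of $0$ and all $J_{i,i+1}$ are within this distance of $\frac12\sqrt{1-i/n}$. Then $\|J'\|\leq1-\frac13n^{-1/4}$. By \eqref{RRV} we may also assume $y_{(p)}\geq1-n^{-1/2}$.

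Let $w$ be a unit eigenvector for an eigenvalue $y\geq y_{(p)}$. Its part with indices greater than $n_0$ is
\[
J_{n_0,n_0+1}\,w_{n_0}\sum_{l\geq0}y^{-l-1}J'^{\,l}e_{n_0+1}.
\]
Only the terms with $l\geq n_0$ contribute to indices greater than $2n_0$, so that part of $w$ has norm $\O(e^{-c\sqrt n})$. By the min-max principle, the $p$ largest eigenvalues of $J$ and of its upper left $2n_0\times2n_0$ corner differ by $\O(e^{-c\sqrt n})$.

On the other hand, $(J^j)_{ii}$ has variance $\O(1/n)$ and depends only on entries within distance $j$ of the position $i$. Replacing the terms with $i\leq2n_0+j$ in $\tr J^j$ by their expectations therefore causes an error of variance $\O(n_0/n)=o(1)$. The remaining terms are independent of the corner. The lemma now follows from \eqref{RRV} and Johansson's theorem.
\end{proof}

We come to the main result of this section.

\begin{theorem}\label{thm_uniform}
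Let $W$ be stable and $W_N\to W$.
\begin{enumerate}[(a)]
\item Under $P_{N,W_N}$ we have $X_N:=\big(\gamma_\mu N^{2/3}(x_{(i)}-b_{\mu_N})\big)_{i\leq p}\Rightarrow(\ai_i)_{i\leq p}$.
\item If $\ell=1$, there are constants $C_N$, which do not depend on the sequence $(W_N)$, such that
\[
Z_{N,W_N}=C_N\exp\Big(-\frac\beta2N^2E_{W_N}(\mu_N)+\Big(1-\frac\beta2\Big)N\Ent(\mu_N)\Big)(1+o(1)).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: change of variables.} Let $\mathsf T_j$ be the Chebyshev polynomials, and let $\mathcal E_r$ be the closed region bounded by the image of $|z|=r$ under $(z+z^{-1})/2$. Thus $|\mathsf T_j|\leq r^j$ on $\mathcal E_r$. Fix $r>1$ such that $K$ and $\log T'$ are holomorphic and uniformly bounded on $\mathcal E_{r^2}$ in each variable, for all parameters near the base point. Fix intervals $I_j$ that contain $[a_j,b_j]$ in their interiors and satisfy $I_j\subset T_j(\mathcal E_r)$ for all these parameters.

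For $n=(n_1,\dots,n_\ell)$ with $\e:=n/N$ near $\e(\mu)$, let $\A_n$ be the event that each $I_j$ contains exactly $n_j$ particles. The union of these events has probability tending to one. On $\A_n$ we substitute $x_i=T(y_i)$, where $T$ and $K$ belong to $(W_N,\e)$. By \eqref{def_K}, the integrand of $Z_{N,W_N}$ turns into the product of the integrands of $Z_{n_1}^G,\dots,Z_{n_\ell}^G$ and the factor
\[
\exp\Big(-\frac\beta2\sum_{i,i'}K(y_i,y_{i'})+\Big(1-\frac\beta2\Big)\sum_i\log T'(y_i)\Big).
\]
Write $\sum_i\delta_{y_i}=N\omega_\e+\zeta$. The measure $\zeta$ has mass zero on each copy, so by \eqref{K_const} the mixed terms in the double sum vanish. Denote by $\E^G$ the expectation for $G_{n_1}\otimes\dots\otimes G_{n_\ell}$. For every bounded symmetric function $\Phi$ of the particles we obtain
\begin{align}\label{identity}
Z_{N,W_N}\,\E[\mathbf 1_{\A_n}\Phi]=w(n)\,\E^G[\mathbf 1_{\A_n}e^{\Psi}\Phi],
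\end{align}
where
\begin{align*}
\Psi&:=-\frac\beta2\iint K\dd\zeta\dd\zeta+\Big(1-\frac\beta2\Big)\zeta(\log T'),\\
w(n)&:=N!\prod_j\frac{Z_{n_j}^G}{n_j!}\;\exp\Big(-\frac\beta2N^2\iint K\dd\omega_\e\dd\omega_\e+\Big(1-\frac\beta2\Big)N\omega_\e(\log T')\Big).
\end{align*}

\emph{Step 2: the variable $\Psi$.} Let $|\zeta|_r$ be the supremum of $r^{-j}|\zeta(\mathsf T_j)|$ over all $j$ and all copies. The Chebyshev coefficients of $K$ and of $\log T'$ are $\O(r^{-2j-2j'})$ and $\O(r^{-2j})$. Hence $|\Psi|\leq C(1+|\zeta|_r^2)$, and on $\{|\zeta|_r\leq\kappa\}$ the variable $\Psi$ is approximated uniformly by its truncated Chebyshev series. Lemma \ref{lem_tight}, with $\Gamma$ so thin that $\Gamma_j\subset T_j(\mathcal E_r)$, shows that $|\zeta|_r$ and hence $\Psi$ are bounded in probability under $P_{N,W_N}$.

The same lemma applies to the Gaussian ensembles, so $|\zeta|_r$ is bounded in probability for them too. Let $n/N\to\e(\mu)$. Then the Chebyshev coefficients converge, and the Gaussian probability of $\A_n$ tends to one. By Lemma \ref{lem_indep}, under the Gaussian measure,
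\begin{align}\label{joint}
\Big(\Psi,\ \big(2n_\ell^{2/3}(y_{(i)}-1)\big)_{i\leq p}\Big)\ \Longrightarrow\ \big(\Psi_\infty,(\ai_i)_{i\leq p}\big).
\end{align}
Here the $y_{(i)}$ are taken from the last copy. The variable $\Psi_\infty$ is finite and independent of $(\ai_i)$, and its law depends only on $W$ and $\beta$.

\emph{Step 3: the occupation numbers.} Let $\e_N^*=\e(\mu_N)$ and choose $n^*$ with $n^*-N\e_N^*=\O(1)$. By \eqref{identity} and \eqref{joint}, $Z_{N,W_N}\geq c\,w(n^*)$. We insert \eqref{K_energy}, \eqref{filling} and \eqref{Mehta} into the definition of $w$. Since $\sum_j\e_j\log\e_j$ and $\omega_\e(\log T')$ are Lipschitz in $\e$, we find
\[
\frac{w(n)}{w(n^*)}\leq N^C\exp\big(-c|n-N\e_N^*|^2+C|n-N\e_N^*|\big).
\]
By \eqref{identity}, the probability of $\A_n\cap\{\Psi\leq\kappa\}$ is at most $Ce^\kappa w(n)/w(n^*)$. As $\Psi$ is bounded in probability, it follows that
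\begin{align}\label{typical}
|n-N\e_N^*|\leq\log N
\end{align}
with probability tending to one.

\emph{Step 4: conclusion.} For $n$ as in \eqref{typical} we have $T_\ell(1)=b_{\mu_N}+\O(N^{-1}\log N)$. Comparing the two densities at the endpoint shows that $T_\ell'(1)=2\e_\ell^{2/3}/\gamma_\mu+o(1)$. So the second component in \eqref{joint} may be replaced by $X_N$.

Let $\vartheta_\kappa:\R\to[0,1]$ be continuous with compact support and equal to one on $[-\kappa,\kappa]$. Put $c_\kappa:=\E[\vartheta_\kappa(\Psi_\infty)e^{\Psi_\infty}]$, which is positive for large $\kappa$. For bounded continuous $\varphi$, formulae \eqref{identity} and \eqref{joint} give
\[
\E[\mathbf 1_{\A_n}\vartheta_\kappa(\Psi)\varphi(X_N)]=\frac{w(n)}{Z_{N,W_N}}\,c_\kappa\big(\E\varphi(\ai_1,\dots,\ai_p)+o(1)\big).
\]
This is uniform in $n$ satisfying \eqref{typical}, because \eqref{joint} holds along every such sequence. We sum over these $n$, and let first $N\to\infty$ and then $\kappa\to\infty$. Since $\Psi$ is bounded in probability, the choice $\varphi=1$ shows that $Z_{N,W_N}/\sum_nw(n)$ converges to $\E e^{\Psi_\infty}$, and that this number is finite. General $\varphi$ then gives (a).

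For $\ell=1$ the sum has only one term, and $\msc(\log T')=\Ent(\mu_N)-\Ent(\msc)$. Together with \eqref{K_energy} this proves (b).
\end{proof}

\section{Proofs of Main Results}\label{sec4}

Given $f$, we denote the kernel \eqref{def_W} by $W_\theta$. Let the particles have the law \eqref{model}, let $Z'$ be an independent standard Gaussian vector in $\R^d$, and set
\begin{align}\label{def_theta}
\theta_N:=L_N(f)+\frac{Z'}{\sqrt\beta\,N}.
\end{align}
The joint density of the particles and of $\theta_N$ is proportional to \eqref{model} times $\exp(-\frac\beta2N^2|L_N(f)-\theta|^2)$. Therefore the conditional law of the particles given $\theta_N=\theta$ is $P_{N,W_\theta}$, and the density of $\theta_N$ is proportional to $Z_{N,W_\theta}$.

\begin{proof}[Proof of Theorem \ref{thm_edge}]
Part (b) is Theorem \ref{thm_uniform} (a) with $d=0$ and $W_N=W$.

For (a) take $f$ from Lemma \ref{lem_convex}, and let $\Theta$ be the compact set of the vectors $\mu(f)$, where $\mu$ minimizes $E$. Then $\operatorname{dist}(\theta_N,\Theta)\to0$ in probability. For $\theta\in\Theta$, the minimizers of $E_{W_\theta}$ are the minimizers $\mu$ of $E$ with $\mu(f)=\theta$. If $\mu$ and $\mu'$ are two of them, then \eqref{quadratic} and Lemma \ref{lem_convex} give
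\begin{align}\label{unique}
0\geq H(\mu'-\mu)\geq\tfrac12\Sigma(\mu'-\mu),
\end{align}
so $\mu'=\mu$. The function $\eta_\mu$ is the same for $E$ and for $E_{W_\theta}$, and $H_{W_\theta}\geq\frac12\Sigma$. Thus $W_\theta$ is stable.

By Corollary \ref{cor_stable}, $W_\theta$ is stable for all $\theta$ in a neighborhood of $\Theta$, and the edge data $b(\theta)$, $\gamma(\theta)$ of its minimizer are continuous there. Put $b_N:=b(\theta_N)$ and $\gamma_N:=\gamma(\theta_N)$, with arbitrary values outside this neighborhood. Theorem \ref{thm_uniform} (a) applies along every sequence of parameters that converges to a point of $\Theta$. Since $\Theta$ is compact, the conditional law of $(\gamma_NN^{2/3}(x_{(i)}-b_N))_{i\leq p}$ given $\theta_N$ converges in probability to the law of $(\ai_i)_{i\leq p}$. This implies the claim.
\end{proof}

For Theorem \ref{thm_generic} we use a result of Kuijlaars and McLaughlin \cite{KM}: if $V$ is real analytic and $V(x)/\log(1+x^2)\to\infty$, then the classical equilibrium measure of $V/c$ is regular for all but countably many $c>0$. By itself this produces only regular solutions of the Euler-Lagrange conditions. As $E$ is not convex, we have to make sure that they are global minimizers.

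\begin{proof}[Proof of Theorem \ref{thm_generic}]
Part (a) is contained in Corollary \ref{cor_stable}. We prove (b) by two successive perturbations. All fields that appear are holomorphic on one complex neighborhood of $\R$, so the two can be combined by a diagonal argument.

\emph{Step 1: a unique and nondegenerate minimizer.} Take $f$ from Lemma \ref{lem_convex}. The function $\Phi(\lambda):=\min_\nu(E(\nu)+\lambda\cdot\nu(f))$ is concave and Lipschitz on $\R^d$. By Alexandrov's theorem it has a second order Taylor expansion at almost every point. We replace $Q$ by $Q+\lambda\cdot f$ for an arbitrarily small such $\lambda$, and may thus assume that the expansion exists at $0$. By the choice of $\Lambda$, Lemma \ref{lem_convex} still applies to the minimizers.

Let $\mu$ be a minimizer. From $\Phi(\lambda)\leq\Phi(0)+\lambda\cdot\mu(f)$ we get $\nabla\Phi(0)=\mu(f)$. Hence $\Phi(\lambda)\geq\Phi(0)+\lambda\cdot\mu(f)-C|\lambda|^2$ for all $\lambda$, with some $C>0$. For every $\nu$ this gives
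\begin{align}\label{growth}
E(\nu)-E(\mu)\geq\sup_\lambda\big(\lambda\cdot(\mu(f)-\nu(f))-C|\lambda|^2\big)=\frac{|\nu(f)-\mu(f)|^2}{4C}.
\end{align}
By \eqref{unique}, the minimizer is therefore unique. Let $u$ be a bounded density of mass zero with compact support in $\{\rho>0\}$. Taking $\nu=\mu+tu$ in \eqref{growth} yields $4CH(u)\geq|u(f)|^2$. With Lemma \ref{lem_convex} we get
\begin{align}\label{coercive}
H(u)\geq c\,\Sigma(u),\qquad c:=(2+8C)^{-1}.
\end{align}

\emph{Step 2: positivity on a larger set.} The set $\{\eta_\mu=0\}$ consists of finitely many intervals and points, and it differs from $\{\rho>0\}$ by a finite set. A nonzero element of $H^{-1/2}(\R)$ cannot be supported at a point. An element supported on an interval is, by dilation and mollification, a limit of smooth functions supported on that interval. These in turn can be cut off near finitely many points with a small error in $L^2$. After a correction of the mass, we see that \eqref{coercive} holds for all $u\in\mathcal H$ supported in $\{\eta_\mu=0\}$.

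We claim that there is a neighborhood $I$ of $\{\eta_\mu=0\}$ such that
\begin{align}\label{positive}
H(u)>0\quad\text{for all }u\in\mathcal H\setminus\{0\}\text{ supported in }I.
\end{align}
Otherwise there are $u_n$, supported in shrinking neighborhoods, with $\Sigma(u_n)=1$ and $H(u_n)\leq0$. A weak limit $u$ is supported in $\{\eta_\mu=0\}$ and satisfies $\Sigma(u)\leq1$. By Lemma \ref{lem_convex} it also satisfies $H(u)-\Sigma(u)\leq-1$. Thus $u\ne0$ and $H(u)\leq0$, which contradicts \eqref{coercive}.

\emph{Step 3: regularity.} Let $V=Q+h*\mu$, and choose $c_n\to1$ such that the classical equilibrium measure $\mu_n$ of $V/c_n$ is regular. By Lemma \ref{lem_local} (a) with $h=0$, we have $\mu_n\to\mu$ and $\operatorname{supp}\mu_n\subset I$ for large $n$. Put
\[
Q_n:=V/c_n-h*\mu_n .
\]
Then $Q_n\to Q$ by \textbf{(GA)}, and $\mu_n$ satisfies \eqref{EL} for $(Q_n,h)$. By Lemma \ref{lem_local} (a), every minimizer $\nu$ for $(Q_n,h)$ is also supported in $I$ when $n$ is large. Formula \eqref{quadratic} gives $H(\nu-\mu_n)\leq0$, so $\nu=\mu_n$ by \eqref{positive}. Hence the minimizer is unique and regular, and by \eqref{positive} it has no soft mode.
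\end{proof}

The classification rests on the following observation.

\begin{lemma}\label{lem_soft}
Let $\mu$ be the unique minimizer of $E$, regular and supported on $[a,b]$. Then every soft mode $u=p|q|^{-1}\dd x$ satisfies $p(a)p(b)<0$. Any two soft modes are proportional.
\end{lemma}

\begin{proof}
Otherwise we may assume $p(a)\geq0$ and $p(b)\geq0$, after changing the sign of $u$. Then $p\geq-C|q|^2$ on $[a,b]$, so $\mu+tu$ is a probability measure for small $t>0$. By \eqref{quadratic} it has the same energy as $\mu$, which contradicts uniqueness. A two-dimensional space of soft modes would contain one with $p(b)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_critical}]
(a) By Lemma \ref{lem_soft} and $u(f)\neq0$, the kernel $W_0$ is stable with minimizer $\mu$. By Corollary \ref{cor_stable}, $W_\theta$ is stable for small $\theta$, and its minimizer $\nu_\theta=\mu_{W_\theta,1}$ is analytic in $\theta$. So are the minimal energy, by \eqref{K_energy}, and the entropy $\Ent(\msc)+\msc(\log T')$.

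Let $\Lo$ and $\D$ belong to the original model \eqref{model}. Then
\[
\Lo_{W_\theta}(w)=\Lo(w)-2\,w(f-\theta)\,w\Big(\frac{f'}{z-\cdot}\Big).
\]
Differentiating the loop equation at $\theta=0$ and using $\mu(f)=0$, we obtain
\[
\D\dot\nu_0-2\big(\dot\nu_0(f)-1\big)\,\mu\Big(\frac{f'}{z-\cdot}\Big)=0.
\]
By Lemma \ref{lem_linear} (b) for $W_0$, this equation has only one solution of mass zero. By Lemma \ref{lem_linear} (a) we have $\D u=0$, so $\dot\nu_0=u/u(f)$. Differentiating the density in Definition \ref{def_stable} shows that the coefficient of $(b-x)^{-1/2}$ in $\dot\nu_0$ is a positive multiple of the velocity of the right endpoint. By Lemma \ref{lem_soft} this coefficient is not zero. Hence $t=b_{\nu_\theta}-b$ is an analytic coordinate.

Finally, $F=E(\nu_\theta)-E(\mu)+(\nu_\theta(f)-\theta)^2$ is positive for $\theta\ne0$, because $\mu$ is the only minimizer of $E$. It is $o(\theta^2)$ by \eqref{second} and $\dot\nu_0(f)=1$. So $F$ vanishes to a finite even order $2k\geq4$.

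(b) Let $\theta_N$ be given by \eqref{def_theta}, and let $t_N$ be the corresponding value of $t$. As $\theta_N\to0$ in probability, Theorem \ref{thm_uniform} (a) shows that
\begin{align}\label{decomp}
x_{\max}=b+t_N+\gamma_\mu^{-1}N^{-2/3}\chi_N,
\end{align}
where the conditional law of $\chi_N$ given $t_N$ converges in probability to $\TW_\beta$.

Fix a small $t_0>0$, and let $\pi_N$ be the probability density on $[-t_0,t_0]$ proportional to $e^{D_N(t)}$, where
\[
D_N(t):=-\frac\beta2N^2F(t)+N\sum_{j\geq m}B_jt^j .
\]
If $\delta_N\to0$ slowly enough, then both $\pi_N$ and the law of $t_N$ give mass $1-o(1)$ to $[-\delta_N,\delta_N]$. Theorem \ref{thm_uniform} (b) holds along every sequence in these intervals, and hence uniformly on them. The Jacobian $\mathrm d\theta/\mathrm dt$ is asymptotically constant there. Consequently the total variation distance between $\pi_N$ and the law of $t_N$ tends to zero.

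It remains to apply Laplace's method to $\pi_N$. We choose $t_0$ so small that each of the two series in $D_N$ lies between one half and twice its leading term. In case (i) we substitute $t=N^{-1/k}s$, and $D_N$ converges to $-As^{2k}+B_ks^k$. In case (ii) we substitute $t=N^{-1/m}s$, and $D_N$ converges to $B_ms^m$. Dominated convergence applies in both cases. The last term in \eqref{decomp} is negligible, since $k\geq2$ and, in case (ii), $m\geq2$.

In the remaining cases put $r:=N^{-1/(2k-m)}$. Then $D_N(rs)=r^{-2(k-m)}\phi(r,s)$, where
\[
\phi(r,s):=-\frac\beta2r^{-2k}F(rs)+\sum_{j\geq m}B_jr^{j-m}s^j
\]
is analytic near $\{0\}\times\R$ and $\phi(0,s)=-As^{2k}+B_ms^m$. Moreover $\phi(r,s)\leq-\frac A2s^{2k}+2|B_m||s|^m$ for $|rs|\leq t_0$. The maximum of $\phi(0,\cdot)$ is attained at $\operatorname{sgn}(B_m)s_*$ if $m$ is odd, and at $\pm s_*$ if $m$ is even. The second derivative at these points is $-1/v$. They continue to local maxima $s(r)$ of $\phi(r,\cdot)$ that are analytic in $r$. So $\pi_N$ concentrates near the points $rs(r)$, and near each of them it is asymptotically Gaussian with standard deviation
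\[
\sqrt v\,r^{k-m+1}=\sqrt v\,N^{-\alpha}.
\]

Suppose that $m$ is even. Then $\phi(-r,-s)=\phi(r,s)$, so the two local maxima satisfy $s_-(r)=-s_+(-r)$. The logarithm of the ratio of their weights is
\[
r^{-2(k-m)}\big[\phi(r,s_+(r))-\phi(-r,s_+(-r))\big]+o(1).
\]
The main term is an odd meromorphic function of $r$, so it tends to $0$, $+\infty$ or $-\infty$ as $r\downarrow0$. In the first case $t_N/r$ converges in law to $\frac12(\delta_{s_*}+\delta_{-s_*})$, and so does $(x_{\max}-b)/r$.

In all other cases a single maximum $s(r)$ carries the mass, and $N^\alpha(t_N-rs(r))\Rightarrow\sqrt v\,Z$. Put $b_N^*:=b+rs(r)$. We have
\[
\frac23-\alpha=\frac{k+m-3}{3(2k-m)},
\]
which vanishes for $(k,m)=(2,1)$ and is positive otherwise. Now (iii) and (iv) follow from \eqref{decomp}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_types}]
By Theorems \ref{thm_edge} (b) and \ref{thm_critical}, a limit exists and belongs to the list. By \cite[Theorem 1.3]{RRV}, the right and left tails of $\TW_\beta$ are $\exp(-\frac23\beta s^{3/2}(1+o(1)))$ and $\exp(-\frac1{24}\beta s^3(1+o(1)))$. The law in case (iii) has a heavier left tail, and all other laws in Theorem \ref{thm_critical} have a lighter right tail. By the convergence of types theorem, a soft mode therefore excludes a Tracy-Widom limit under any affine rescaling. That every law in the list occurs is shown in the Appendix.
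\end{proof}

\appendix
\section{Construction of critical external fields}

All our examples have the interaction $h(t)=2t^2$. Let $V$ be real analytic and confining, with $V'$ strictly increasing. Its classical equilibrium measure is regular and is supported on one interval $[c-w,c+w]$, which is determined by the Mhaskar-Rakhmanov-Saff equations, see \cite[Sections 1 and 2]{KSSV}. For the field $V(x)-4sx$ these read, after an integration by parts in the second one,
\begin{align}\label{MRS}
\frac1\pi\int_{-1}^1\frac{V'(c+wy)}{\sqrt{1-y^2}}\dd y=4s,\qquad
\frac2\pi\int_{c-w}^{c+w}V''(x)\sqrt{w^2-(x-c)^2}\dd x=4 .
\end{align}
If $\delta\,\mathsf T_j((x-c)/w)$ is added to the field, the density changes to first order in $\delta$ by
\begin{align}\label{variation}
-\frac{j\delta}{2\pi}\,\frac{\mathsf T_j((x-c)/w)}{\sqrt{w^2-(x-c)^2}}.
\end{align}
This follows from the linearized Euler-Lagrange equation and the identity $\frac1\pi\int_{-1}^1\log|x-y|\,\mathsf T_j(y)(1-y^2)^{-1/2}\dd y=-\mathsf T_j(x)/j$ for $|x|\leq1$, $j\geq1$.

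\begin{lemma}\label{lem_example}
Let $V''\geq0$ be the sum of a nonconstant polynomial and a trigonometric polynomial, and let $\int_{-1}^1V'(y)(1-y^2)^{-1/2}\dd y=0$. Suppose that
\[
V''*\msc\geq4\ \text{ on }\R,\qquad(V''*\msc)(c)=4+\kappa c^{2k-2}+\O(c^{2k-1}),
\]
with $\kappa>0$ and $k\geq2$. Let $\mu$ be the classical equilibrium measure of $V$, let $\bar x$ be its mean, and put $Q(x):=V(x)-2(x-\bar x)^2$.

Then $(Q,h)$ satisfies the assumptions of Theorem \ref{thm_critical}, with minimizer $\mu$, support $[-1,1]$ and this value of $k$. For $f=\sqrt2(x-\bar x)$ the measures $\mu_t$ are the classical equilibrium measures of $V(x)-4sx$, and
\[
A=\frac{\beta\kappa V_2}{16k(2k-1)},\qquad\frac{\mathrm ds}{\mathrm dt}\Big|_{t=0}=\frac{V_2}4,\qquad\text{where }V_2:=\frac1\pi\int_{-1}^1\frac{V''(y)}{\sqrt{1-y^2}}\dd y .
\]
\end{lemma}

\begin{proof}
The field $Q$ grows at least like $x^4$, so \textbf{(GA)} holds. Let $I_V$ be the classical energy of the field $V$. With $\theta=\sqrt2\,s$ we have
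\[
E(\nu)=I_V(\nu)-2\,\nu(x-\bar x)^2,\qquad E_{W_\theta}(\nu)=I_V(\nu)-4s\,\nu(x-\bar x)+2s^2 .
\]
For every $s\in\R$, the second functional is minimized only by the equilibrium measure of $V-4sx$. Let $e(s)$ be the minimal value and $\bar x(s)$ the mean of the minimizer. Then $e'(s)=4s-4(\bar x(s)-\bar x)$. By \eqref{variation} we have $\bar x'(s)=w^2$, so that
\[
e'(0)=0,\qquad e''(s)=4(1-w^2).
\]

The left side of the second equation in \eqref{MRS} is strictly increasing in $w$ and equals $(V''*\msc)(c)\geq4$ at $w=1$. Hence $w\leq1$ for all $s$, and $e$ is convex. At $s=0$ we have $(c,w)=(0,1)$, and expanding \eqref{MRS} at this point gives
\[
1-w=\frac\kappa{2V_2}c^{2k-2}+\O(c^{2k-1}),\qquad 4s=V_2c+\O(c^2),\qquad t=c+w-1=c+\O(c^2).
\]
Integrating twice, we get $e(s)-e(0)=\kappa V_2t^{2k}/(8k(2k-1))+\O(t^{2k+1})$. In particular $s=0$ is the only minimum of $e$. Since $E=\min_\theta E_{W_\theta}$, the measure $\mu$ is the only minimizer of $E$. Finally, $u=x(1-x^2)^{-1/2}\dd x$ is a soft mode, because $H(u)=\Sigma(u)-2u(x)^2=\pi^2/2-\pi^2/2=0$.
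\end{proof}

\begin{proof}[Proof of Application \ref{appl}]
The eigenvalues have the law \eqref{model} with $\beta=2$, $h(t)=ct^2$ and $Q(x)=\frac43x^4-cx^2$. For $c=2$ apply Lemma \ref{lem_example} to $V=\frac43x^4$, whose equilibrium measure has the stated density. Here $(V''*\msc)(y)=4+16y^2$, so $k=2$, $\kappa=16$, $V_2=8$ and $A=8/3$. For $c<2$ the energy is larger by $(2-c)\nu(x)^2$. This keeps the minimizer and removes the soft mode. The claims follow from Theorems \ref{thm_edge} and \ref{thm_critical}.
\end{proof}

\begin{proof}[Completion of the proof of Corollary \ref{cor_types}]
Let $\psi_k$ be the even monic polynomial with $(\psi_k*\msc)(c)=c^{2k-2}$. The Fourier transform of $\msc$ is $2J_1(\xi)/\xi$, where $J_0,J_1$ are the Bessel functions. At the large zeros of $J_1$ we have $|\cos\xi|\to2^{-1/2}$ and $J_0(\xi)\to0$. We can therefore fix positive zeros $\xi_1<\dots<\xi_k$ of $J_1$ with $\cos\xi_j\ne J_0(\xi_j)$. Let $\mathcal V$ be the span of the functions $\cos\xi_jx$ and $\sin\xi_jx$. Every $\varphi\in\mathcal V$ satisfies $\varphi*\msc=0$. So Lemma \ref{lem_example} applies to
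\[
V''=4+\varphi+\kappa\psi_k
\]
for all small $\varphi\in\mathcal V$ and small $\kappa>0$. For $\beta=2$ this already realizes every $k\geq2$. The law $\TW_\beta$ is realized by the Gaussian ensemble. From now on let $\beta\ne2$.

By Lemma \ref{lem_family}, the coefficients $B_j$ are analytic in $(\varphi,\kappa)$ near $(0,0)$. At $(0,0)$ the measures $\mu_t$ are translates of $\msc$, and all $B_j$ vanish. We combine \eqref{variation} with the expansion $\log\sqrt{1-y^2}=-\log2-\sum_{j\geq1}\mathsf T_{2j}(y)/j$. It shows that adding $\delta\,\Phi$ to the field $2(x-t)^2$ changes the entropy, to first order in $\delta$, by
\[
-\frac\delta2\Big(\frac{\Phi(t+1)+\Phi(t-1)}2-\frac1\pi\int_{-1}^1\frac{\Phi(t+y)}{\sqrt{1-y^2}}\dd y\Big).
\]
For $\Phi=\cos\xi_jx$ or $\Phi=\sin\xi_jx$ this equals $-\frac\delta2(\cos\xi_j-J_0(\xi_j))\Phi(t)$, a nonzero multiple of $\Phi(t)$. The Taylor coefficients of orders $0,\dots,2k-1$ of an element of $\mathcal V$ can be prescribed freely. Hence $\varphi\mapsto(B_1,\dots,B_k)$ has surjective derivative at $(0,0)$.

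\emph{The densities $e^{-s^{2k}+\tau s^k}$, $k\geq2$.} By the implicit function theorem there is $\delta_0>0$ with the following property. For all small $\kappa$ and all $|B|\leq\delta_0$ we can choose $\varphi$, continuously in $B$, such that $(B_1,\dots,B_k)=(0,\dots,0,B)$. This is case (i) of Theorem \ref{thm_critical}, with $\tau=B/\sqrt A$ after rescaling. Since $A=\O(\kappa)$, every real $\tau$ is attained.

\emph{The Gaussian and the Bernoulli law.} Take $k=3$ and $\varphi=\pm\delta\cos\xi_1x$, with $\kappa\ll\delta\ll1$. The field $V$ is even, so the entropy is even in $s$ and $B_1=0$. The coefficient $B_2$ is nonzero and can be given either sign. For $B_2<0$ we are in case (ii), and the limit is Gaussian. For $B_2>0$ the two maxima have equal weights by symmetry, and the limit is the Bernoulli law.

\emph{The laws of $\ai_1+\sigma Z$, $\sigma>0$.} Fix a small $\varphi\in\mathcal V$ such that $B_1\ne0$ for $V''=4+\varphi$. For $0<\lambda\leq1$ and $n\geq1$ let
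\[
V''=4+\varphi+\lambda\big(x^{2n}-\msc(x^{2n})\big).
\]
Then $V''*\msc-4$ is an even polynomial with nonnegative coefficients. Lemma \ref{lem_example} applies with $k=2$ and $\kappa=\lambda n(2n-1)\msc(x^{2n-2})$, which is of order $\lambda\sqrt n$. The density of $\mu$ is $\frac1{2\pi}M(x)\sqrt{1-x^2}$ with $M(x)=\frac1\pi\int_{-1}^1V'[x,y](1-y^2)^{-1/2}\dd y$, see \cite[Section 2]{KSSV}. For $|x|\leq1$, the term $x^{2n}$ contributes at most $(2n+1)^{-1}\sum_{j\leq2n}|y|^j$ to $|V'[x,y]|$. So as $n\to\infty$, the function $M$ converges to its value for $\lambda=0$, uniformly in $x$ and $\lambda$. The same then holds for $\gamma_\mu$, for $V_2$ and for
\[
B_1=-\Big(1-\frac\beta2\Big)\frac{V_2}{2\pi}\int_{-1}^1\frac{x\log\rho(x)}{\sqrt{1-x^2}}\dd x ,
\]
where we used \eqref{variation} again. For large $n$ we are thus in case (iii), with
\[
\sigma^2=\gamma_\mu^2v=\frac{\gamma_\mu^2}{3(4AB_1^2)^{1/3}} .
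\]
This is continuous in $\lambda$ and lies between two fixed positive multiples of $(\lambda\sqrt n)^{-1/3}$. It therefore takes every positive value.
\end{proof}

\end{document}
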